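\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\zd}{{\det}_{\zeta}}
\newcommand{\zs}{{\det}^{*}_{\zeta}}
\newcommand{\zsh}{{\det}^{\sharp}_{\zeta}}
\newcommand{\fd}{{\det}_{F}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Del}{\Delta}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Adiabatic decomposition and exponentially small eigenvalues]
{Adiabatic Decomposition of the $\zeta$-determinant and
Exponentially Small Eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the $\zeta$-determinant of a Laplace type operator on a closed
manifold in which a cylinder of length $2R$ is inserted along a separating
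hypersurface. We prove the adiabatic decomposition formula for the Dirichlet
boundary condition with no hypothesis on the small eigenvalues and with an
exponentially small error. We also expand the quotient of the determinants in a
convergent series of exponentials whose coefficients are rational functions of
$R$. As a consequence of the method, every exponentially small eigenvalue either
vanishes for all large $R$ or is asymptotic to $cR^ae^{-\gamma R}$.
\end{abstract}

\maketitle

\section{Introduction and Statement of the Results}

The subject of this paper is the adiabatic decomposition formula of Park and
Wojciechowski \cite{PW} for the $\zeta$-determinant of a Laplace type operator.
Their theorem assumes that the stretched operator has no exponentially small
eigenvalues. We remove this assumption, and we determine the asymptotic behavior
of the eigenvalues which it excludes.

\bigskip

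Let $\Del$ be a formally self-adjoint Laplace type operator on a Hermitian
vector bundle over a closed Riemannian manifold $M$. Suppose that a hypersurface
$Y$, which meets every component of $M$, cuts $M$ into pieces $M_1,M_2$ with
$\partial M_1=\partial M_2=Y$. On a collar $[-1,1]\times Y$ we require the
metrics to be products and
\begin{equation}\label{e:product}
\Del=-\partial_u^2+\Del_Y,\qquad \Del_Y\ge0 .
\end{equation}
There will be no further assumption. In particular $\Del$ may have negative
eigenvalues.

On each $M_i$ we let $u$ increase towards the boundary, and we put
$M_{i,R}=M_i\cup([0,R]\times Y)$ and $M_R=M_{1,R}\cup M_{2,R}$. (This $R$
differs by $1$ from that of \cite{PW}, which affects no limit.) Formula
\eqref{e:product} extends $\Del$ to an operator $\Del_R$ on $M_R$, to operators
$\Del_{i,R}$ on $M_{i,R}$ with the Dirichlet boundary condition, and to
operators $\Del_{i,\infty}$ on the manifolds $M_{i,\infty}$ with cylindrical
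ends.

If $L$ is $\Del_R$ or $\Del_{i,R}$, the function $\zd(L+z)$, defined for
$z\gg0$, extends to an entire function. Its zeros are the negatives of the
eigenvalues of $L$, with multiplicity \cite{Vo}. The determinant of $L$
\emph{with the eigenvalues $e_1,\dots,e_m$ removed} is the value at $z=0$ of
$\zd(L+z)/\prod_j(z+e_j)$. Removing the zero eigenvalues gives the usual $\zs
L$. The problem is to describe, as $R\to\infty$, the quotient
\begin{equation}\label{e:rho}
\rho(R)=\frac{\zs\Del_R}{\zs\Del_{1,R}\cdot\zs\Del_{2,R}} .
\end{equation}

\bigskip

Several cases are known. If $\Del_Y$ and the $\Del_{i,\infty}$ are invertible,
then $\rho(R)\to\sqrt{\zd\Del_Y}$; see \cite{Lee}, \cite{MM}, \cite{KL}. For
non-invertible $\Del_Y$ the quotient was studied in \cite{PW} under
\emph{Condition A}, which says that no eigenvalue of $\Del_R$ is zero or
exponentially small. J.~M\"uller and W.~M\"uller \cite[Theorem 1.7]{MM} treated
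Bochner Laplacians, where Condition A can fail only through zero eigenvalues.
Other boundary conditions were considered for Hodge Laplacians in \cite{Ha},
\cite{PZZ} and for Dirac Laplacians in \cite{PW2}. There too the exponentially
small eigenvalues are all zero, for topological reasons in the first case and by
hypothesis in the second. To our knowledge the general case has remained open;
see the discussion in \cite[Section 1]{PW} and \cite[Section 2]{KL}.

\bigskip

Let $\{\mu_j^2,\phi_j\}_{j\ge1}$ be a spectral resolution of $\Del_Y$ with
$0\le\mu_1\le\mu_2\le\cdots$. Put $V=\ker\Del_Y$ and $h=\dim V$. Let $\mu$ be
the smallest positive $\mu_j$ (any positive number if there is none), and let
$\Gamma\subset\mathbb R$ be the additive group generated by the $\mu_j$. Let
$K_i$ be the $L^2$-kernel of $\Del_{i,\infty}$, and $\ell_i=\dim K_i$.

For $\psi\in V$ and small $k$, the generalized eigensection $E_i(\psi,k)$ solves
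$(\Del_{i,\infty}+k^2)E_i=0$. Up to an exponentially decaying term, it equals
$e^{ku}\psi+e^{-ku}C_i(k)\psi$ on the cylinder. This defines the scattering
matrix $C_i(k)$; the parameter of \cite{PW} is $\lambda=ik$. The operator
$C_i(0)$ is a unitary involution of $V$, with $\pm1$-eigenspaces $V_i^\pm$. We
set
\begin{gather*}
C_{12}=C_1(0)C_2(0),\qquad \tau_i=-\tfrac12C_i(0)C_i'(0),\\
p=\dim(V_1^+\cap V_2^+),\qquad q=\dim(V_1^-\cap V_2^-).
\end{gather*}
The space $W=\ker(\Id-C_{12})$ is invariant under both involutions, and they
agree on it. Hence $W=(V_1^+\cap V_2^+)\oplus(V_1^-\cap V_2^-)$. For a subspace
$U\subset V$ we write ${\det}_U$ for the determinant of the compression to $U$.
An empty determinant is $1$. Our first result is the following.

\begin{thm}\label{t:main}
There are $\delta,c>0$ such that, for $R\gg0$, the operators $\Del_R$,
$\Del_{1,R}$, $\Del_{2,R}$ have exactly $\ell_1+\ell_2+p$, $\ell_1$, $\ell_2$
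eigenvalues of modulus at most $\delta^2R^{-2}$, and these eigenvalues have
modulus at most $e^{-cR}$. Let $\zsh$ denote the determinant with these
eigenvalues removed, and let
$\rho^\sharp(R)=\zsh\Del_R/(\zsh\Del_{1,R}\cdot\zsh\Del_{2,R})$. Then
\begin{equation}\label{e:main}
\lim_{R\to\infty}R^{h-2p}\rho^\sharp(R)=\mathcal C:=
2^{p+q-h}\sqrt{\zs\Del_Y}\cdot{\det}_{W^\perp}\Big(\frac{\Id-C_{12}}2\Big).
\end{equation}
More precisely, for some $N$,
\begin{equation}\label{e:precise}
\rho^\sharp(R)=\frac{2^{-p-q}\,\mathcal C\cdot{\det}_W(2R+\tau_1+\tau_2)}
{{\det}_{V_1^-}(R+\tau_1)\cdot{\det}_{V_2^-}(R+\tau_2)}
\,\big(1+O(R^Ne^{-2\mu R})\big).
\end{equation}
\end{thm}

As in \cite{PW}, we call the removed eigenvalues \emph{e-values}.

\begin{rem}\label{r:compare}
Condition A is thus equivalent to $\ell_1=\ell_2=p=0$. If also $q=0$, then
\eqref{e:main} is \cite[Theorem 1.1]{PW}. Contrary to \cite[Remark 2.8]{PW},
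Condition A does not force $q=0$. When $q>0$ the formula stated there gives $0$
and has to be replaced by \eqref{e:main}; see Remark \ref{r:counter}. For
Bochner Laplacians, \eqref{e:main} is \cite[Theorem 1.7]{MM}, where the constant
$\mathcal C$ already appears. For Dirac operators the e-values were counted in
\cite{CLM}; see also \cite{Gr} for the scalar Laplacian. The rate $2\mu$ in
\eqref{e:precise} cannot be improved (Remark \ref{r:rate}).
\end{rem}

\bigskip

Theorem \ref{t:main} does not yet describe $\rho(R)$. A priori a nonzero e-value
could change sign infinitely often, or decay faster than every exponential. The
second part of the paper shows that this never happens.

\begin{thm}\label{t:series}
For $R\gg0$ the operators $\Del_{i,R}$ are invertible, $\dim\ker\Del_R$ is
independent of $R$, and $\rho(R)$ is the sum of an absolutely convergent series
\begin{equation}\label{e:series}
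\rho(R)=\sum_{n\ge0}r_n(R)\,e^{-\nu_nR}.
\end{equation}
Here the $r_n$ are rational functions, $r_0\neq0$, and $\nu_0<\nu_1<\cdots$ is a
finite or unbounded sequence in $2\Gamma$. Moreover
$\rho(R)=r_0(R)e^{-\nu_0R}(1+O(e^{-cR}))$ for some $c>0$. In particular there is
an integer $a$ such that $R^{-a}e^{\nu_0R}\rho(R)$ has a finite nonzero limit.
\end{thm}

Every pair $(a,\nu_0)\in\Z\times2\Gamma$ occurs, even for nonnegative operators,
in the sense of Proposition \ref{p:sharp}. The theorem is false without the
condition $\Del_Y\ge0$ (Remark \ref{r:negative}).

\bigskip

To state the result on the e-values, choose an orthonormal basis
$\Phi_{i,1},\dots,\Phi_{i,\ell_i}$ of $K_i$ such that
\begin{equation}\label{e:basis}
\Phi_{i,j}=e^{-\sigma_{i,j}u}\big(\psi_{i,j}+o(1)\big)\qquad\text{as }u\to\infty,
\end{equation}
where $\psi_{i,1},\dots,\psi_{i,\ell_i}$ are nonzero, mutually orthogonal
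eigensections of $\sqrt{\Del_Y}$ with eigenvalues $\sigma_{i,j}>0$. Such a basis
is constructed in Section \ref{s:dirichlet}. Put
$\kappa_{i,j}=2\sigma_{i,j}\|\psi_{i,j}\|^2$.

\begin{thm}\label{t:evalues}
\textup{(i)} The nonzero e-values of $\Del_R$ can be numbered so that
\[
e_j(R)\sim c_jR^{a_j}e^{-\gamma_jR},\qquad c_j\ne0,\quad a_j\in\tfrac12\Z,\quad
0<\gamma_j\in\Gamma .
\]
\textup{(ii)} The e-values of $\Del_{i,R}$ are asymptotic to
$\kappa_{i,j}e^{-2\sigma_{i,j}R}$, $j=1,\dots,\ell_i$.
\end{thm}

Multiplying \eqref{e:main} by the removed eigenvalues, we obtain the leading
term of \eqref{e:series}.

\begin{cor}\label{c:full}
As $R\to\infty$,
\[
\rho(R)\sim\mathcal C\,R^{2p-h}\prod_{i,j}\kappa_{i,j}^{-1}e^{2\sigma_{i,j}R}
\prod_{e_j\ne0}c_jR^{a_j}e^{-\gamma_jR}.
\]
\end{cor}

The last product is empty when all e-values of $\Del_R$ vanish. This is so for
the Hodge Laplacian of any unitary flat bundle \cite{PW2}, and the formula is
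then completely explicit. In general we give no closed formula for
$c_j,a_j,\gamma_j$. They are determined by the first nonvanishing terms of the
series \eqref{e:coeff} below.

\bigskip

Like \cite{Lee} and \cite{MM}, we start from the gluing formula of Burghelea,
Friedlander and Kappeler \cite{BFK} with a spectral parameter $k^2$. Instead of
letting $k$ tend to $0$, we keep it complex. In Section \ref{s:reflection} we
obtain exact formulas for the three determinants. In Section \ref{s:main} we
evaluate them on the circle $|k|=\delta/R$, where the e-values are negligible,
and prove Theorem \ref{t:main}. In Section \ref{s:series} we integrate them over
a fixed circle, which yields Theorems \ref{t:series} and \ref{t:evalues}(i).
Section \ref{s:dirichlet} contains the facts on the Dirichlet problem which are
used along the way, and Section \ref{s:examples} contains the examples.

The letters $c,C,N$ denote positive constants which do not depend on $R$ and may
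change from line to line. We write $f\asymp g$ if $C^{-1}g\le f\le Cg$.

\section{Reflection operators and scattering matrices}\label{s:reflection}

In this section we express the determinants, for every finite $R$, through two
smoothing operators on $Y$ which do not depend on $R$.

\bigskip

Let $\Omega=\{k\in\mathbb C:\ |\operatorname{Im}k|<\mu/2,\
\operatorname{Re}k>-\mu/2\}$. For $k\in\Omega$ put
\[
\mu_j(k)=k\quad(j\le h),\qquad \mu_j(k)=\sqrt{\mu_j^2+k^2}\quad(j>h),
\]
and define $A=A(k)$ by $A\phi_j=\mu_j(k)\phi_j$. Then $A^2=\Del_Y+k^2$, and
$\operatorname{Re}\mu_j(k)\ge\mu_j/2$ for $j>h$. Let $P^0,P^\perp$ be the
orthogonal projections onto $V,V^\perp$.

A meromorphic family of operators is \emph{finitely meromorphic} if the
coefficients of its polar parts have finite rank. For finite index sets $I,I'$
of equal size, $T^{II'}$ denotes the corresponding minor of $T$ in the basis
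$\{\phi_j\}$, and $\fd$ is the Fredholm determinant.

\begin{lem}\label{l:minors}
Let $T(k)$ be a finitely meromorphic family of trace class operators near $k_*$.
Then $\fd(\Id+T(k))$ is meromorphic, and near $k_*$ we have
$|T^{II'}(k)|\le C|k-k_*|^{-N}$ with $C,N$ independent of $I,I'$.
\end{lem}

\begin{proof}
The determinant and all the minors are bounded by $\prod_j(1+s_j(T))$, where
$s_j$ are the singular values. Write $T=T'+T''$, where $T'$ is the polar part
and has rank at most $n$. The first $n$ factors grow at most like a power of
$|k-k_*|^{-1}$. Since $s_{j+n}(T)\le s_j(T'')$, the product of the others is at
most $\exp(\Tr|T''|)$, which is bounded.
\end{proof}

Let $Q_i=Q_i(k)$ be the Dirichlet to Neumann operator of $\Del+k^2$ on $M_i$. It
sends $f$ to $\partial_u\Phi|_{u=0}$, where $(\Del+k^2)\Phi=0$ and
$\Phi|_{u=0}=f$. We define
\[
J_i=(2A)^{-1}(A+Q_i),\qquad S_i=J_i^{-1}-\Id .
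\]

\begin{lem}\label{l:S}
$J_i-\Id$ and $S_i$ are finitely meromorphic families of smoothing operators on
$\Omega$, and
\begin{equation}\label{e:reflect}
Q_i(\Id+S_i)=A(\Id-S_i).
\end{equation}
\end{lem}

\begin{proof}
Fix a smooth function $\chi(u)$ equal to $0$ for $u\le-2/3$ and to $1$ for
$u\ge-1/3$. The solution with boundary value $f$ is
\[
\Phi=\chi e^{uA}f-(\Del_{i,0}+k^2)^{-1}[\Del,\chi]e^{uA}f .
\]
The operator $[\Del,\chi]e^{uA}$ is smoothing and holomorphic in $k$. The
resolvent and $A^{-1}$ are finitely meromorphic. This proves the claim for
$J_i-\Id=(2A)^{-1}(Q_i-A)$.

For large real $k$, Green's formula gives $Q_i\ge0$, so $J_i$ is injective and
hence invertible. By the meromorphic Fredholm theorem \cite{GS}, $J_i^{-1}$ is
finitely meromorphic on $\Omega$. Thus $S_i=-(J_i-\Id)J_i^{-1}$ has the stated
properties. Finally, \eqref{e:reflect} is a rearrangement of
$(A+Q_i)(\Id+S_i)=2A$.
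\end{proof}

Equation \eqref{e:reflect} says that the solution $e^{uA}f+e^{-uA}S_if$ on the
cylinder continues to a solution over $M_i$. We therefore call $S_i$ the
\emph{reflection operator}. For $f=\psi\in V$ this solution is $E_i(\psi,k)$,
and $C_i(k)=P^0S_i(k)|_V$. The next lemma is standard (cf.\ \cite{Mu}). We
include the proof because $\Del$ need not be nonnegative.

\begin{lem}\label{l:scat}
$C_i(k)$ and $E_i(\psi,k)$ are holomorphic at $k=0$. For small $k$ we have
$C_i(-k)C_i(k)=\Id$, and $C_i(k)$ is unitary if $k$ is imaginary.
\end{lem}

\begin{proof}
Let $k\ne0$ be small and imaginary. Suppose a solution of
$(\Del_{i,\infty}+k^2)\Phi=0$ equals $e^{ku}\psi'+e^{-ku}\psi''$, with
$\psi',\psi''\in V$, up to an exponentially decaying term. Green's formula gives
$\|\psi'\|=\|\psi''\|$. For $\Phi=E_i(\psi,k)$ this is unitarity, so $C_i$ has
no pole at $0$. For $\Phi=E_i(C_i(k)\psi,-k)-E_i(\psi,k)$ we have $\psi''=0$,
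and we get the functional equation.

On the cylinder, the elements of $K_i$ decay exponentially and have no component
in $V$. By Green's formula, $E_i(\psi,k)$ is orthogonal to $K_i$ for small
$k\ne0$. If $E_i(\psi,k)$ had a pole at $0$, its leading Laurent coefficient
would belong to $K_i$, because $C_i$ is holomorphic. It would also be orthogonal
to $K_i$, which is impossible.
\end{proof}

It follows that $C_i(0)$ is a unitary involution which commutes with $C_i'(0)$,
and $C_i'(0)=-2C_i(0)\tau_i$. Consider $\frac12E_i(\psi,0)$ for $\psi\in V_i^+$,
and $\frac12\partial_kE_i(\psi,0)$ for $\psi\in V_i^-$. These are solutions
$E_\psi$ of $\Del_{i,\infty}E_\psi=0$, and on the cylinder
\begin{equation}\label{e:zero}
P^0E_\psi=\begin{cases}\psi&\text{if }\psi\in V_i^+,\\
(u+\tau_i)\psi&\text{if }\psi\in V_i^-,\end{cases}
\qquad P^\perp E_\psi=O(e^{-\mu u}).
\end{equation}

\bigskip

We now turn to the determinants. For $k>0$ define $d(k)$ and $\xi(k)$ by
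\begin{gather*}
\zd(\Del_Y+k^2)^{1/2}=k^hd(k),\\
\xi(k)=-\frac d{ds}\Big|_{s=0}\frac1{\Gamma(s)}\int_0^\infty
\frac{t^{s-1}}{\sqrt{4\pi t}}\,e^{-tk^2}\Tr(e^{-t\Del_Y})\,dt ,
\end{gather*}
where $\Gamma(s)$ is the gamma function. The space $V$ contributes $hk$ to
$\xi(k)$, and the rest is holomorphic for $\operatorname{Re}k^2>-\mu^2$. So
$\xi$ is holomorphic on $\Omega$. Likewise $d$ is holomorphic and nowhere zero
on $\Omega$, with $d(0)=\sqrt{\zs\Del_Y}$. We put
\[
X=e^{-2RA(k)},\qquad b_i(k)=\zd(\Del_{i,0}+k^2)\,\fd J_i(k).
\]
The function $b_i$ is meromorphic, not identically zero, and independent of $R$.

\begin{prop}\label{p:exact}
For every $R>0$ the following identities of meromorphic functions hold on
$\Omega$:
\begin{align}
\zd(\Del_{i,R}+k^2)&=e^{R\xi}\,b_i\,\fd(\Id+XS_i),\label{e:exact1}\\
\zd(\Del_R+k^2)&=e^{2R\xi}\,k^hd\,b_1b_2\,\fd(\Id-XS_1XS_2).\label{e:exact2}
\end{align}
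\end{prop}

\begin{proof}
By Lemmas \ref{l:minors} and \ref{l:S} it suffices to take $k$ real and large.
We use the gluing formula of \cite{BFK}, with the constant computed in
\cite{Lee} (see also \cite{PW}, \cite{MM}). Let $L$ be a positive Laplace type
operator on a compact manifold, with the Dirichlet condition on the boundary if
there is one. Suppose $L=-\partial_u^2+L_Y$, with $L_Y>0$, near a separating
interior hypersurface $Y$. Let $L_1,L_2$ be the Dirichlet problems on the two
sides, and $\mathcal R$ the sum of their Dirichlet to Neumann operators on $Y$.
Then
\[
\zd L=2^{-\zeta_{L_Y}(0)}\,\zd L_1\cdot\zd L_2\cdot\zd\mathcal R .
\]
For us $L_Y=A^2$, and $\mathcal R-2A$ is smoothing by the proof of Lemma
\ref{l:S}. Along the segment of positive operators $\mathcal R_t$ from $2A$ to
$\mathcal R$, both $\log\zd\mathcal R_t$ and $\log\fd((2A)^{-1}\mathcal R_t)$
have derivative $\Tr(\mathcal R_t^{-1}(\mathcal R-2A))$. Also
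$\zd(2A)=2^{\zeta_{L_Y}(0)}k^hd$. Therefore
\begin{equation}\label{e:bfk}
\zd L=k^hd\cdot\zd L_1\cdot\zd L_2\cdot\fd\big((2A)^{-1}\mathcal R\big).
\end{equation}

Let $L^c$ be $-\partial_u^2+A^2$ on $[0,R]\times Y$ with the Dirichlet
condition. Poisson summation gives
\[
\Tr(e^{-tL^c})=\Tr(e^{-tA^2})\Big(\frac R{\sqrt{4\pi t}}\sum_{n\in\Z}
e^{-n^2R^2/t}-\frac12\Big).
\]
For $n\ge1$ and $x>0$ we have $\int_0^\infty R(4\pi
t)^{-1/2}e^{-n^2R^2/t-tx^2}\,dt/t=e^{-2nRx}/2n$. We recover the well-known
formula
\begin{equation}\label{e:cyl}
\zd L^c=e^{R\xi}\,(k^hd)^{-1}\,\fd(\Id-X).
\end{equation}

Cut $M_{i,R}$ at $u=0$. Then $\mathcal R=Q_i+A(\Id+X)(\Id-X)^{-1}$, so that
\[
(\Id-X)(2A)^{-1}\mathcal R=J_i-X(J_i-\Id)=(\Id+XS_i)J_i .
\]
Together with \eqref{e:bfk} and \eqref{e:cyl}, this proves \eqref{e:exact1}.

Now cut $M_R$ in the middle, and put $T_i=e^{-RA}S_ie^{-RA}$. By
\eqref{e:exact1}, $\Id+T_i$ is invertible. The solution
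$e^{(u-R)A}f+e^{-uA}S_ie^{-RA}f$ on $M_{i,R}$ has boundary value $(\Id+T_i)f$
and normal derivative $A(\Id-T_i)f$. So the Dirichlet to Neumann operator of
$M_{i,R}$ is $2A(\Id+T_i)^{-1}-A$, and
\begin{align*}
(2A)^{-1}\mathcal R&=(\Id+T_1)^{-1}+(\Id+T_2)^{-1}-\Id\\
&=(\Id+T_1)^{-1}(\Id-T_1T_2)(\Id+T_2)^{-1}.
\end{align*}
We insert this and \eqref{e:exact1} in \eqref{e:bfk}. The factors
$\fd(\Id+T_i)=\fd(\Id+XS_i)$ cancel, and \eqref{e:exact2} follows.
\end{proof}

Determinants of the shape $\fd(\Id-XS_1XS_2)$ are familiar from the scattering
approach to the Casimir effect; see for instance \cite{KK}.

\bigskip

It is convenient to treat the three operators at once. Let $L_R$ be one of them.
Put $\xi_L=\xi$ if $L_R=\Del_{i,R}$ and $\xi_L=2\xi$ if $L_R=\Del_R$, and
\[
F_R(z)=e^{-R\xi_L(0)}\zd(L_R+z),\qquad \eta(k)=\xi_L(k)-\xi_L(0).
\]
The normalizing factors cancel in $\rho$ and $\rho^\sharp$. We expand the
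Fredholm determinants in principal minors, use the Cauchy--Binet formula, and
obtain
\begin{equation}\label{e:F}
F_R(k^2)=e^{R\eta(k)}g(k)\sum_\alpha c_\alpha(k)\,e^{-R\theta_\alpha(k)} .
\end{equation}
For $\Del_{i,R}$, the index $\alpha$ is a finite set $I$, and
\[
g=b_i,\qquad c_\alpha=S_i^{II},\qquad\theta_\alpha=2\sum_{j\in I}\mu_j(k).
\]
For $\Del_R$, it is a pair $(I,I')$ with $|I|=|I'|$, and
\[
g=k^hd\,b_1b_2,\quad c_\alpha=(-1)^{|I|}S_1^{II'}S_2^{I'I},\quad
\theta_\alpha=2\sum_{j\in I}\mu_j(k)+2\sum_{j\in I'}\mu_j(k).
\]
The number $\nu_\alpha=\theta_\alpha(0)$ lies in $2\Gamma$, and it is either $0$
or at least $2\mu$.

Fix $k_0\in(0,\mu/2)$ such that, on $0<|k|\le k_0$, the $S_i$ have no poles and
the $b_i$ have neither zeros nor poles. For these $k$ and all $\alpha$,
\begin{equation}\label{e:bounds}
|c_\alpha(k)|\le C|k|^{-N},\qquad
|\theta_\alpha(k)-\nu_\alpha|\le4h|k|+\mu^{-2}|k|^2\nu_\alpha .
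\end{equation}
The first bound is Lemma \ref{l:minors}. The second follows from
$|\mu_j(k)-\mu_j|\le|k|^2/\mu_j$ for $j>h$. Moreover, by Weyl's law,
\begin{equation}\label{e:sum}
\sum_\alpha e^{-t\nu_\alpha}\le\prod_j(1+e^{-2t\mu_j})^2<\infty\qquad(t>0).
\end{equation}
Hence \eqref{e:F} converges absolutely, and uniformly on each circle
$|k|=\mathrm{const}\le k_0$.

\section{Proof of Theorem \ref{t:main}}\label{s:main}

In this section we compare \eqref{e:F} with its finite part. The terms with
$\nu_\alpha=0$ involve only the indices $j\le h$, and their sum is
\[
D_R(k)=\begin{cases}
{\det}_V\big(\Id+e^{-2Rk}C_i(k)\big)&\text{for }\Del_{i,R},\\
{\det}_V\big(\Id-e^{-4Rk}C_1(k)C_2(k)\big)&\text{for }\Del_R .
\end{cases}
\]
For $|k|\le1/R$, \eqref{e:bounds} gives $|e^{-R\theta_\alpha(k)}|\le
e^{4h}\exp(-(R-\mu^{-2}R^{-1})\nu_\alpha)$. Using \eqref{e:sum} we find, for
$R\gg0$ and $0<|k|\le1/R$,
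\begin{equation}\label{e:rest}
\Big|\sum_\alpha c_\alpha(k)e^{-R\theta_\alpha(k)}-D_R(k)\Big|\le
C|k|^{-N}e^{-2\mu R}.
\end{equation}
Put $w=\dim V_i^-$ for $\Del_{i,R}$ and $w=p+q$ for $\Del_R$.

\begin{lem}\label{l:finite}
There is $\delta\in(0,1)$ such that, for $R\gg0$, we have $D_R(k)=k^wG_R(k)$
with $G_R$ holomorphic and $|G_R(k)|\asymp R^w$ on $|k|\le\delta/R$. Moreover
\[
G_R(0)=\begin{cases}
2^h\,{\det}_{V_i^-}(R+\tau_i)&\text{for }\Del_{i,R},\\[2pt]
2^h\,{\det}_{W^\perp}\big(\tfrac{\Id-C_{12}}2\big)\,
{\det}_W(2R+\tau_1+\tau_2)&\text{for }\Del_R .
\end{cases}
\]
\end{lem}

\begin{proof}
Write $D_R(k)=\det(\Id-e^{-tRk}U(k))$, where $(t,U)$ is $(2,-C_i)$ or
$(4,C_1C_2)$. The operator $U(0)$ is unitary, and $Z=\ker(\Id-U(0))$ has
dimension $w$. In a basis adapted to $V=Z\oplus Z^\perp$, the first $w$ columns
of $\Id-e^{-tRk}U(k)$ vanish at $k=0$. After we divide them by $k$, the matrix
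at $k=0$ is block triangular. Hence $G_R$ is holomorphic, and
\[
G_R(0)={\det}_Z(tR-U'(0))\cdot{\det}_{Z^\perp}(\Id-U(0)).
\]
In the first case $Z=V_i^-$, and $-U'(0)=2\tau_i$ on $Z$. In the second case
$Z=W$, and $-U'(0)=2\tau_1C_{12}+2C_{12}\tau_2$ has the same compression to $W$
as $2\tau_1+2\tau_2$. This gives the stated values.

As $R\to\infty$, $D_R(x/R)$ converges to $\det(\Id-e^{-tx}U(0))$ uniformly on
$|x|\le1$. The limit is $x^w$ times a function which has no zero in some disc
$|x|\le\delta$. By the maximum principle,
$R^{-w}G_R(x/R)=x^{-w}D_R(x/R)$ converges uniformly to that function.
\end{proof}

We fix one $\delta$ for all three operators. Write $g(k)=k^vg_0(k)$ with
$v\in\Z$ and $g_0(0)\ne0$.

\begin{prop}\label{p:jensen}
For $R\gg0$ the operator $L_R$ has exactly $m=(v+w)/2$ eigenvalues
$e_1,\dots,e_m$ of modulus at most $\delta^2R^{-2}$, and $|e_j|\le e^{-cR}$. The
entire function $F^\sharp_R(z)=F_R(z)/\prod_j(z+e_j)$ satisfies
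\begin{gather}
F_R^\sharp(0)=g_0(0)\,G_R(0)\big(1+O(R^Ne^{-2\mu R})\big),\label{e:Fsharp}\\
|F_R^\sharp(z)|\le C|F_R^\sharp(0)|\qquad\text{for }|z|\le\delta^2R^{-2}.
\label{e:Fbound}
\end{gather}
\end{prop}

\begin{proof}
The function $H_R(k)=e^{R\eta(k)}g_0(k)G_R(k)$ is holomorphic on
$|k|\le\delta/R$, and $|H_R(k)|\asymp R^w$ there. By \eqref{e:F}, \eqref{e:rest}
and Lemma \ref{l:finite}, for $0<|k|\le\delta/R$,
\[
F_R(k^2)=k^{v+w}H_R(k)\big(1+\varepsilon_R(k)\big),\qquad
|\varepsilon_R(k)|\le C|k|^{-N}e^{-2\mu R}.
\]
If $c$ is small, then $|\varepsilon_R|<\frac12$ on the annulus
$e^{-cR/2}\le|k|\le\delta/R$. By the argument principle, $F_R(k^2)$ has exactly
$v+w$ zeros in $|k|\le\delta/R$, and they lie in $|k|<e^{-cR/2}$. Each
eigenvalue accounts for two zeros, so the first assertion follows.

The function $F_R^\sharp(k^2)/H_R(k)$ is holomorphic and has no zeros in
$|k|\le\delta/R$. On the boundary circle, a suitable branch of its logarithm
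equals
\[
\log(1+\varepsilon_R(k))-\sum_j\log(1+e_jk^{-2}).
\]
This is $o(1)$, so the maximum principle gives \eqref{e:Fbound}. Each
$\log(1+e_jk^{-2})$ is a power series in $k^{-2}$ without constant term, so its
mean over the circle is zero. The mean value theorem therefore gives
\eqref{e:Fsharp}.
\end{proof}

\bigskip

\noindent{\bf Proof of Theorem \ref{t:main}.} Let $m,m_1,m_2$ be the numbers
given by Proposition \ref{p:jensen} for $\Del_R,\Del_{1,R},\Del_{2,R}$, and let
$v_i$ be the order of $b_i$ at $0$. Then
\[
2m_i=v_i+\dim V_i^-,\qquad 2m=h+v_1+v_2+p+q .
\]
The orthogonal complement of $V_1^-+V_2^-$ is $V_1^+\cap V_2^+$, so
\begin{equation}\label{e:dim}
\dim V_1^-+\dim V_2^-=h-p+q .
\end{equation}
Hence $m=m_1+m_2+p$. We show in Proposition \ref{p:count} that $m_i=\ell_i$.

Now divide \eqref{e:Fsharp} for $\Del_R$ by the same formulas for $\Del_{1,R}$
and $\Del_{2,R}$. The leading coefficients of $b_1$ and $b_2$ cancel, and the
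factors $g_0(0)$ leave only $d(0)=\sqrt{\zs\Del_Y}$. With the values of $G_R(0)$
from Lemma \ref{l:finite} we obtain \eqref{e:precise}. By \eqref{e:dim}, the
quotient of the three polynomials in \eqref{e:precise} is asymptotic to
$2^{p+q}R^{2p-h}$. This gives \eqref{e:main}. \qed

\section{The adiabatic expansion of $\zd\Del_R$}\label{s:series}

In this section we expand the Taylor coefficients of $F_R(z)$ as functions of
$R$, and we recover the e-values from them.

\bigskip

Let $\mathcal A$ be the set of functions on $(0,\infty)$ of the form
\[
f(R)=\sum_{n\ge0}P_n(R)e^{-\nu_nR},\qquad
\sum_n\|P_n\|e^{-\nu_nR}<\infty\ \text{ for all }R>0 .
\]
Here $\nu_0<\nu_1<\cdots$ is a finite or unbounded sequence in $2\Gamma$, the
$P_n$ are polynomials of bounded degree, and $\|P\|$ is the sum of the moduli of
the coefficients. The set $\mathcal A$ is a ring. If $f\in\mathcal A$ is not
identically zero, we may assume $P_0\ne0$. For $R\ge1$ the remaining terms have
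total modulus at most $CR^Ne^{-\nu_1R}$, so
\begin{equation}\label{e:lead}
f(R)=P_0(R)e^{-\nu_0R}\big(1+O(e^{-cR})\big).
\end{equation}

\begin{prop}\label{p:coeff}
Write $F_R(z)=\sum_{l\ge0}f_l(R)z^l$. Then every $f_l$ belongs to $\mathcal A$.
Explicitly, with $\eta_\alpha=\eta-\theta_\alpha+\nu_\alpha$, we have for all
$R>0$
\begin{equation}\label{e:coeff}
f_l(R)=\sum_\alpha e^{-\nu_\alpha R}\operatorname*{Res}_{k=0}
\Big(k^{-2l-1}g(k)\,c_\alpha(k)\,e^{R\eta_\alpha(k)}\Big).
\end{equation}
\end{prop}

\begin{proof}
We multiply \eqref{e:F} by $k^{-2l-1}$ and integrate term by term over
$|k|=k_0$. This gives \eqref{e:coeff}. By \eqref{e:bounds}, the order of the
pole of $k^{-2l-1}gc_\alpha$ is bounded by a number $N_l$ independent of
$\alpha$. Since $\eta_\alpha(0)=0$, only the terms $(R\eta_\alpha)^n/n!$ with
$n<N_l$ contribute to the residue. The residue is therefore a polynomial in $R$
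of degree less than $N_l$. On $|k|=k_0$ we have $|c_\alpha|\le C$ and
$|\eta_\alpha|\le C(1+\nu_\alpha)$, so the coefficients of this polynomial are
$O((1+\nu_\alpha)^{N_l})$. By \eqref{e:sum}, only finitely many $\nu_\alpha$ lie
below any given bound, and $\sum_\alpha(1+\nu_\alpha)^{N_l}e^{-\nu_\alpha R}$
converges for all $R>0$.
\end{proof}

\bigskip

\noindent{\bf Proof of Theorem \ref{t:series}.} Let $l_0$ be the least index for
which $f_{l_0}$ is not identically zero. By \eqref{e:lead}, $f_{l_0}(R)\neq0$
for $R\gg0$. For these $R$,
\[
\dim\ker L_R=l_0,\qquad \zs L_R=e^{R\xi_L(0)}f_{l_0}(R).
\]
The invertibility of $\Del_{i,R}$ follows from Theorem \ref{t:evalues}(ii),
which is proved in the next section.

It follows that $\rho=f/\tilde f$ for $R\gg0$, with nonzero $f,\tilde
f\in\mathcal A$. Write
\[
\tilde f=P_0e^{-\nu_0R}(1+\varepsilon),\qquad
\varepsilon=\sum_{n\ge1}\frac{P_n}{P_0}\,e^{-(\nu_n-\nu_0)R}.
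\]
The sum of the moduli of the terms of $\varepsilon$ tends to $0$ as
$R\to\infty$. So for $R\gg0$ we may expand $(1+\varepsilon)^{-1}$ in a geometric
series, multiply out, and rearrange freely. The exponents $\nu_n-\nu_0$ are
positive and have no finite accumulation point. Hence only finitely many terms
of the product have an exponent below any given bound. Collecting equal
exponents gives \eqref{e:series}. The statement on the first term follows from
\eqref{e:lead} applied to $f$ and $\tilde f$. \qed

\bigskip

\noindent{\bf Proof of Theorem \ref{t:evalues}(i).} Take $L_R=\Del_R$ and
$R\gg0$. There are $s=m-l_0$ nonzero e-values, which we first order so that
$|e_1|\ge\dots\ge|e_s|$. We call a function $R^ae^{-\gamma R}$ with
$a\in\frac12\Z$ and $\gamma\in\Gamma$ a \emph{monomial}. If two monomials are
different, one is negligible compared with the other.

We first find the size of the $e_j$ by squaring the roots, as in Graeffe's
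method. Let $\Sigma_n$ be the $n$-th elementary symmetric function of
$e_1^2,\dots,e_s^2$. The $e_j$ are real, so there is no cancellation:
\begin{equation}\label{e:sym}
\Sigma_n\asymp(e_1\cdots e_n)^2,\qquad \Sigma_{n+t}\le Ce^{-2ctR}\,\Sigma_n .
\end{equation}
By \eqref{e:Fbound} and Cauchy's inequalities,
\[
F_R^\sharp(z)F_R^\sharp(-z)=F_R^\sharp(0)^2\Big(1+\sum_{t\ge1}y_tz^{2t}\Big),
\qquad|y_t|\le C(R/\delta)^{4t}.
\]
The product $F_R(z)F_R(-z)$ is this function times
$\sum_{n=0}^s\Sigma_n(-z^2)^{m-n}$. For $0\le n\le s$ its coefficient of
$z^{2(m-n)}$ is therefore
\[
\pm F_R^\sharp(0)^2\Big(\Sigma_n+\sum_{t=1}^{s-n}(-1)^ty_t\Sigma_{n+t}\Big)
=\pm F_R^\sharp(0)^2\,\Sigma_n\,(1+o(1)).
\]
By Proposition \ref{p:coeff} this coefficient belongs to $\mathcal A$, and it is
not zero. By \eqref{e:Fsharp}, $R^{-w}F_R^\sharp(0)$ has a finite nonzero limit.
So \eqref{e:lead} shows that $\Sigma_n\asymp R^ae^{-\nu R}$ for some $a\in\Z$
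and $\nu\in2\Gamma$ depending on $n$. Since
$e_n^2\asymp\Sigma_n/\Sigma_{n-1}$, there are monomials $\omega_n$ with
$|e_n|\asymp\omega_n$. They decay exponentially because the $e_n$ do.

It remains to show that the quotients $e_j/\omega_j$ converge. Let $\omega$ be
one of the $\omega_j$. For $R\gg0$ the function
$\Lambda=R^w\omega^{l_0}\prod_j\max(\omega,\omega_j)$ is a monomial. Put
\begin{equation}\label{e:Psi}
\Psi_R(x)=\frac{F_R(\omega x)}{\Lambda}=\frac{F_R^\sharp(\omega x)}{R^w}\,
x^{l_0}\prod_{j=1}^s\frac{\omega x+e_j}{\max(\omega,\omega_j)} .
\end{equation}
By \eqref{e:Fbound}, the first factor on the right tends to a nonzero constant,
locally uniformly in $x\in\mathbb C$. So $\Psi_R$ is locally uniformly bounded
as $R\to\infty$. Its Taylor coefficients $f_l\,\omega^l/\Lambda$ are then
bounded. By \eqref{e:lead}, each of them is zero or asymptotic to a constant
times a monomial, and so it converges. Hence $\Psi_R$ converges to an entire
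function $\Psi$.

Take any sequence $R\to\infty$ along which every $e_j/\omega_j$ has a limit
$c_j$. These limits are nonzero. By \eqref{e:Psi}, $\Psi$ is a nonzero constant
times a power of $x$ times $\prod_{\omega_j=\omega}(x+c_j)$. So the numbers
$c_j$ with $\omega_j=\omega$, counted with multiplicity, do not depend on the
sequence. If we renumber the e-values belonging to each $\omega$ in increasing
order, all the quotients $e_j/\omega_j$ converge. \qed

\section{The e-values of the Dirichlet problem}\label{s:dirichlet}

In this section we supply the two facts on $\Del_{i,R}$ which were used above.
The proofs rely only on Section \ref{s:reflection} and Proposition
\ref{p:jensen}. We write $B=\sqrt{\Del_Y}$. On the cylinder, each $\Phi\in K_i$
has the form $e^{-uB}\phi$ with $\phi=\Phi|_{u=0}\in V^\perp$.

\begin{prop}\label{p:count}
The number $m_i$ of e-values of $\Del_{i,R}$ equals $\ell_i$.
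\end{prop}

\begin{proof}
Cut off the elements of $K_i$ on $[R-1,R]\times Y$. This produces an
$\ell_i$-dimensional subspace of the domain of $\Del_{i,R}$ on which
$\|\Del\Phi\|\le Ce^{-\mu R}\|\Phi\|$. Hence $m_i\ge\ell_i$.

Conversely, let $\Phi$ be a normalized eigensection for an e-value $e=-k^2$. By
the Dirichlet condition, on $[0,R]\times Y$ we have
\[
\Phi=\frac{\sinh k(R-u)}{k}\,\psi+\hat\Phi,\qquad
\hat\Phi=\frac{\sinh((R-u)A)}{\sinh(RA)}\,P^\perp\Phi|_{u=0},
\]
with $\psi\in V$; the first coefficient is $R-u$ if $k=0$. Interior elliptic
estimates bound $\Phi|_{u=0}$ in every Sobolev norm, uniformly in $R$. Therefore
\begin{equation}\label{e:decay}
\|\hat\Phi(u)\|_Y+\|\partial_u\hat\Phi(u)\|_Y\le Ce^{-\mu u/2}
\qquad(0\le u\le R).
\end{equation}
Let $\psi'$ be a unit vector in $V_i^+$ or in $V_i^-$, and let $E_{\psi'}$ be as
in \eqref{e:zero}. Green's formula on $M_{i,R}$ gives
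\[
e\,\langle\Phi,E_{\psi'}\rangle
=-\langle\partial_u\Phi(R),E_{\psi'}(R)\rangle_Y
=\langle\psi,P^0E_{\psi'}(R)\rangle_Y+O(e^{-\mu R}).
\]
The left side is $O(R^{3/2}e^{-cR})$. The vector $P^0E_{\psi'}(R)$ is $\psi'$ or
$(R+\tau_i)\psi'$, and $\tau_i$ preserves $V_i^-$. It follows that $\psi$ is
exponentially small, and so is the $L^2$-norm of $P^0\Phi$ on $[0,R]\times Y$.

Extend $\Phi$ by zero to $M_{i,\infty}$. By \eqref{e:decay} and elliptic
regularity, any sequence of such sections with $R\to\infty$ has a subsequence
which converges in $L^2(M_{i,\infty})$, and the limit lies in $K_i$. We apply
this to $m_i$ orthonormal eigensections and obtain $m_i$ orthonormal elements of
$K_i$. Hence $m_i\le\ell_i$.
\end{proof}

Next we construct the basis \eqref{e:basis}. Every component of $M_{i,\infty}$
meets the cylinder, so the map $\Phi\mapsto\phi$ is injective on $K_i$ by unique
continuation \cite{Ar}. For an eigenvalue $\sigma>0$ of $B$, let $\pi_\sigma$ be
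the eigenprojection. Let $K^\sigma\subset K_i$ consist of those $\Phi$ with
$\pi_{\sigma'}\phi=0$ for all $\sigma'<\sigma$, and let $K(\sigma)$ be the
orthogonal complement in $K^\sigma$ of $\{\Phi\in K^\sigma:\pi_\sigma\phi=0\}$.
Then $K_i$ is the orthogonal sum of the $K(\sigma)$, and the form
$\|\pi_\sigma\phi\|^2$ is positive definite on $K(\sigma)$. Orthonormal bases
which diagonalize these forms satisfy \eqref{e:basis}.

\bigskip

\noindent{\bf Proof of Theorem \ref{t:evalues}(ii).} We follow the interaction
matrix method of Helffer and Sj\"ostrand \cite{HS}. For $\Phi\in K_i$, with
$\chi$ as in Lemma \ref{l:S}, put
\[
\mathcal I_R(\Phi)=2\|B^{1/2}e^{-RB}\phi\|_Y^2,\qquad
\Theta=\chi e^{(u-2R)B}\phi,\qquad\tilde\Phi=\Phi-\Theta .
\]
The section $\tilde\Phi$ vanishes at $u=R$, and
$\|\tilde\Phi\|_{M_{i,R}}=(1+o(1))\|\Phi\|$. Here and below the estimates are
uniform on $K_i$. The section $\Del\tilde\Phi=-\Del\Theta$ is supported in
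$-2/3\le u\le-1/3$, and
\begin{equation}\label{e:theta}
\|\Del\Theta\|+\|\Theta\|_{M_i}\le C\|e^{-2RB}\phi\|_Y\le
Ce^{-\mu R}\,\mathcal I_R(\Phi)^{1/2}.
\end{equation}
Green's formula on $M_i$ gives
\[
-\langle\Del\Theta,\Phi\rangle=\langle\partial_u\Theta,\Phi\rangle_Y
-\langle\Theta,\partial_u\Phi\rangle_Y=\mathcal I_R(\Phi).
\]
With \eqref{e:theta} we get
$\langle\Del\tilde\Phi,\tilde\Phi\rangle=(1+o(1))\,\mathcal I_R(\Phi)$.

Let $\Pi$ be the spectral projection of $\Del_{i,R}$ onto the e-values. All
other eigenvalues have modulus greater than $\delta^2R^{-2}$, so
\[
\|(\Id-\Pi)\tilde\Phi\|\le CR^2\|\Del\tilde\Phi\|,\qquad
|\langle\Del(\Id-\Pi)\tilde\Phi,\tilde\Phi\rangle|\le CR^2\|\Del\tilde\Phi\|^2 .
\]
Using \eqref{e:theta} again, we obtain
\[
\|\Pi\tilde\Phi\|=(1+o(1))\|\Phi\|,\qquad
\langle\Del\Pi\tilde\Phi,\Pi\tilde\Phi\rangle=(1+o(1))\,\mathcal I_R(\Phi).
\]
By Proposition \ref{p:count}, $\Phi\mapsto\Pi\tilde\Phi$ is an isomorphism of
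$K_i$ onto the range of $\Pi$. By the mini-max principle, the e-values are
asymptotic to the eigenvalues of the form $\mathcal I_R$ on $K_i$.

For the basis \eqref{e:basis}, the vectors
$e^{\sigma_{i,j}R}B^{1/2}e^{-RB}(\Phi_{i,j}|_{u=0})$ converge to the orthogonal
vectors $\sigma_{i,j}^{1/2}\psi_{i,j}$. Hence, uniformly in the coefficients
$t_j$,
\[
\mathcal I_R\Big(\sum_jt_j\Phi_{i,j}\Big)=(1+o(1))\sum_j\kappa_{i,j}
e^{-2\sigma_{i,j}R}|t_j|^2 .
\]
A second application of the mini-max principle finishes the proof. \qed

\section{Examples}\label{s:examples}

In this section we show that the results are sharp. Let $M$ be a circle and $Y$
an even number of points, so that $M_1$ and $M_2$ consist of alternate arcs. Let
$\beta$ be a smooth real function which is constant on the collar of each point
of $Y$, and let
\[
\Del=\Big(\frac d{du}+\beta\Big)^*\Big(\frac d{du}+\beta\Big)
=-\frac{d^2}{du^2}+\beta^2-\beta'\ \ge0 .
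\]
Here $u$ is the arc length on the circle, and $\Del_Y=\beta^2|_Y$.

We recall the classical formulas for Schr\"odinger operators (see \cite{Fo}). On
the circle, $\zd(\Del+z)$ is the trace of the monodromy minus $2$. On an arc
$[u_0,u_1]$, the Dirichlet determinant is $2y(u_1)$, where $\Del y=0$,
$y(u_0)=0$ and $y'(u_0)=1$. If $\varphi'=\beta$, the solutions of $\Del y=0$ are
spanned by $e^{-\varphi}$ and $e^{-\varphi}\int e^{2\varphi}$. This gives
\begin{equation}\label{e:circle}
\zs\Del_R=\begin{cases}4\sinh^2\big(\frac12\oint\beta\big)&\text{if }
\oint\beta\ne0,\\[2pt]
\oint e^{2\varphi}\cdot\oint e^{-2\varphi}&\text{if }\oint\beta=0,\end{cases}
\end{equation}
where the second line is the $z$-derivative at $0$ of the trace of the
monodromy. The Dirichlet determinant of an arc is
\begin{equation}\label{e:arc}
2e^{-\varphi(u_0)-\varphi(u_1)}\int_{u_0}^{u_1}e^{2\varphi}\,du .
\end{equation}

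\begin{prop}\label{p:sharp}
Let $\sigma_1,\dots,\sigma_n>0$ with $n\ge1$, let $a\in\Z$, and let
$\nu\in2\sigma_1\Z+\dots+2\sigma_n\Z$. There is a nonnegative operator on a
union of circles, with all positive $\mu_j$ among $\sigma_1,\dots,\sigma_n$, for
which $\rho(R)\asymp R^ae^{-\nu R}$.
\end{prop}

\begin{proof}
Let $\sigma>0$. Say that an arc of $M_{i,R}$ has type $(s,t)$ if $\beta=s$ on
its initial cylinder and $\beta=t$ on its final cylinder. By \eqref{e:arc}, the
arcs of types
\[
(\sigma,-\sigma),\quad(-\sigma,\sigma),\quad(0,\sigma),\quad(-\sigma,0),
\quad(\sigma,0)
\]
have determinants of order $e^{2\sigma R}$, $1$, $e^{\sigma R}$, $e^{\sigma R}$,
$Re^{\sigma R}$ respectively. Together with \eqref{e:circle} this gives the
following table. Its first column lists the values of $\beta$ on $Y$ in cyclic
order.
\[
\begin{array}{c|c|c|c}
\beta|_Y&\oint\beta&\zs\Del_R&\rho(R)\\ \hline
(\sigma,-\sigma)&\ne0&\asymp1&\asymp e^{-2\sigma R}\\
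(\sigma,-\sigma)&0&\asymp e^{4\sigma R}&\asymp e^{2\sigma R}\\
(0,\sigma)&2\sigma R+O(1)&\asymp e^{2\sigma R}&\asymp R^{-1}\\
(0,\sigma,-\sigma,0,\sigma,-\sigma)&0&\asymp Re^{4\sigma R}&
\asymp Re^{-4\sigma R}
\end{array}
\]
In the first, second and fourth rows $\oint\beta$ does not depend on $R$, and it
can be prescribed by changing $\beta$ away from $Y$. The quotient $\rho$ is
multiplicative under disjoint unions. Products of the entries in the last
column, with $\sigma\in\{\sigma_1,\dots,\sigma_n\}$, give every $R^ae^{-\nu R}$.
\end{proof}

\begin{rem}\label{r:rate}
Let $Y$ consist of two points. Take $\beta=\sigma$ near $Y$, with
$\beta\le\sigma$ and $\beta\not\equiv\sigma$ on each arc. Then $h=0$,
$\mu=\sigma$ and $\ell_1=\ell_2=0$, so $\rho=\rho^\sharp$. Identify $M_i$ with
$[0,l]$, and normalize $\varphi(0)=0$. Then \eqref{e:arc} equals
\[
\sigma^{-1}e^{\varphi(l)+2\sigma R}\Big(1+2e^{-2\sigma R-2\varphi(l)}
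\int_0^l(\sigma-\beta)e^{2\varphi}\,du+O(e^{-4\sigma R})\Big).
\]
Hence $\rho(R)=\sigma^2(1-ce^{-2\mu R}+O(e^{-4\mu R}))$ with $c>0$. So the
exponential rate in \eqref{e:precise} is attained.
\end{rem}

\begin{rem}\label{r:counter}
Again let $Y$ consist of two points. Take $\Del=-d^2/du^2+\mathcal V$, where
$\mathcal V\ge0$ vanishes on the collar but not identically on either arc. A
bounded solution $y$ on $M_{i,\infty}=\mathbb R$ is constant near both ends.
Hence $\int(|y'|^2+\mathcal V|y|^2)=0$, and $y=0$. So $\ell_i=0$, and $V_i^+=0$
by \eqref{e:zero}. Thus Condition A holds, while $C_{12}=\Id$ and $q=h=2$.
Theorem \ref{t:main} gives $R^2\rho(R)\to1$, whereas
$\det\big(\frac{\Id-C_{12}}2\big)=0$.
\end{rem}

\begin{rem}\label{r:negative}
Let $\Del=-d^2/du^2-1$ on a circle cut into two arcs of lengths $l_1,l_2$ with
$l_1-l_2\notin\pi\Z$. Here $\Del_Y=-\Id$. Whenever the three operators are
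invertible,
\[
\rho(R)=-\frac{\sin^2\big(2R+\frac{l_1+l_2}2\big)}{\sin(2R+l_1)\,\sin(2R+l_2)} .
\]
This periodic function has zeros and poles. So Theorem \ref{t:series} fails if
the condition $\Del_Y\ge0$ is dropped.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Ar} N. Aronszajn, \emph{A unique continuation theorem for solutions of
elliptic partial differential equations or inequalities of second order}, J.
Math. Pures Appl. 36 (1957), 235--249.

\bibitem{BFK} D. Burghelea, L. Friedlander and T. Kappeler, \emph{Meyer-Vietoris
type formula for determinants of elliptic differential operators}, J. Funct.
Anal. 107 (1992), 34--65.

\bibitem{CLM} S. Cappell, R. Lee and E. Miller, \emph{Self-adjoint elliptic
operators and manifold decompositions I}, Comm. Pure Appl. Math. 49 (1996),
825--866.

\bibitem{Fo} R. Forman, \emph{Functional determinants and geometry}, Invent.
Math. 88 (1987), 447--493.

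\bibitem{GS} I. Gohberg and E. Sigal, \emph{An operator generalization of the
logarithmic residue theorem and the theorem of Rouch\'e}, Math. USSR-Sb. 13
(1971), 603--625.

\bibitem{Gr} D. Grieser, \emph{Spectra of graph neighborhoods and scattering},
Proc. London Math. Soc. 97 (2008), 718--752.

\bibitem{Ha} A. Hassell, \emph{Analytic surgery and analytic torsion}, Comm.
Anal. Geom. 6 (1998), 255--289.

\bibitem{HS} B. Helffer and J. Sj\"ostrand, \emph{Multiple wells in the
semi-classical limit I}, Comm. Partial Differential Equations 9 (1984),
337--408.

\bibitem{KK} O. Kenneth and I. Klich, \emph{Opposites attract: a theorem about
the Casimir force}, Phys. Rev. Lett. 97 (2006), 160401.

\bibitem{KL} K. Kirsten and P. Loya, \emph{Analytic surgery of the zeta
function}, Comm. Math. Phys. 310 (2012); arXiv:1211.4044.

\bibitem{Lee} Y. Lee, \emph{Burghelea-Friedlander-Kappeler's gluing formula for
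the zeta-determinant and its applications to the adiabatic decompositions of the
zeta-determinant and the analytic torsion}, Trans. Amer. Math. Soc. 355 (2003),
4093--4110.

\bibitem{MM} J. M\"uller and W. M\"uller, \emph{Regularized determinants of
Laplace type operators, analytic surgery and relative determinants}, Duke Math.
J. 133 (2006), 259--312; arXiv:math/0411634.

\bibitem{Mu} W. M\"uller, \emph{Eta invariants and manifolds with boundary}, J.
Differential Geom. 40 (1994), 311--377.

\bibitem{PW} J. Park and K. P. Wojciechowski, \emph{Adiabatic decomposition of
the $\zeta$-determinant and Dirichlet to Neumann operator}, J. Geom. Phys. 55
(2005), 241--266; arXiv:math/0301170.

\bibitem{PW2} J. Park and K. P. Wojciechowski, \emph{Adiabatic decomposition of
the $\zeta$-determinant and scattering theory}, Michigan Math. J. 54 (2006),
207--238; arXiv:math/0111046.

\bibitem{PZZ} M. Puchol, Y. Zhang and J. Zhu, \emph{Scattering matrices and
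analytic torsions}, Anal. PDE 14 (2021), 77--134; arXiv:1605.01430.

\bibitem{Vo} A. Voros, \emph{Spectral functions, special functions and the
Selberg zeta function}, Comm. Math. Phys. 110 (1987), 439--465.

\end{thebibliography}

\end{document}
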